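\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Frob}{\mathrm{Frob}}
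\newcommand{\od}{\mathrm{od}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\half}{{\textstyle \frac{1}{2}}}

\title[From the $p$-adic Beilinson conjecture to the ETNC]{A short proof of Nickel's theorem\\ on the $p$-adic Beilinson conjecture and\\ the equivariant Tamagawa number conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L/K$ be a Galois CM-extension with group $G$, let $p$ be an odd prime and let $r>1$ be an integer. Nickel has deduced the plus ($r$ odd) or minus ($r$ even) $p$-part of the equivariant Tamagawa number conjecture for $(h^0(\Spec(L))(r),\Z[G])$ from the $p$-adic Beilinson conjecture, Schneider's conjecture and the equivariant Iwasawa main conjecture. We give a short proof of his theorem, including its rationality and torsion statements and with no hypothesis on $\mu$-invariants. The descent from the Iwasawa algebra uses only Nakayama's lemma and the fact that Whitehead torsion commutes with extension of scalars.
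\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of a finite Galois extension $L/K$ of number fields, and let $r\in\Z$. Burns and Flach \cite{BF01} attach to the motive $\Q(r)_L=h^0(\Spec(L))(r)$ a class $T\Omega(\Q(r)_L,\Z[G])$ in a relative algebraic $K$-group. It compares Artin $L$-functions at $s=r$ with Euler characteristics in \'etale cohomology, and the equivariant Tamagawa number conjecture (ETNC) predicts that it is zero. For $L$ abelian over $\Q$ this is known by work of Burns, Greither and Flach \cite{BG03,Fl11,BF06}.

Now let $L/K$ be a CM-extension and $p$ an odd prime. The $p$-part of the ETNC then has a plus and a minus part, one of which can be approached through the equivariant Iwasawa main conjecture (EIMC) for totally real fields. The EIMC is a theorem when the $\mu$-invariant vanishes \cite{RW11,Ka13} or the Sylow $p$-subgroups are abelian \cite{JN}. It has been applied for $r<0$ in \cite{Bu15,Ni13,JN} and for $r=1$ in \cite{BV06,BV11,JN20}.

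For $r>1$ the part in question is the plus part if $r$ is odd and the minus part if $r$ is even (for the other part see \cite{At26}). Nickel \cite[Theorem 4.19]{Ni22} proved the following. If Schneider's conjecture and the $p$-adic Beilinson conjecture hold, then this part of $T\Omega(\Q(r)_L,\Z[G])$ is rational and its $p$-component has finite order. If the EIMC holds too, then the $p$-component vanishes. Our purpose is to give a short proof of this result, which is Theorem \ref{thm:main} below.

We know of no proof in this generality other than the original one. The descent theorem of Burns and Venjakob \cite{BV11} requires $\mu=0$ when $p$ divides $|G|$. To avoid this, Nickel represents the Iwasawa-theoretic complex by two torsion modules of projective dimension at most one, constructed from an auxiliary set of places. He analyses the cohomology of its twists by Artin characters and descends each module by a result on non-commutative Fitting invariants. The torsion statement takes a further reduction to subextensions of degree prime to $p$. Rationality is obtained from Gross's conjecture at $s=1-r$ and the functional equation, and the link with the ETNC comes from the reformulation in \cite{Ni19}.

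We need none of these steps. Every characteristic element of a perfect complex is a Whitehead torsion of that complex. A Whitehead torsion makes sense over each ring over which the complex becomes acyclic, and it commutes with ring homomorphisms. Schneider's conjecture supplies the acyclicity at finite level. A single base change therefore carries out the Tate twist, the descent and the passage from $L(\zeta_p)$ to $L$. The outcome is one formula, \eqref{eqn:final}, which yields both the torsion statement and the vanishing. Rationality is read off at $s=r$, and we work directly from the definition in \cite{BF01}.

The arithmetic results that we quote are all inputs to \cite{Ni22} as well. They are the basic properties of regulators (Theorem \ref{thm:regulators}), of cohomology with compact support (\S\ref{subsec:compact}) and of $p$-adic $L$-functions. For the torsion statement alone we also use Wiles's main conjecture for Artin characters (Theorem \ref{thm:Wiles}). No result proved in \cite{Ni22} or \cite{Ni19} is assumed, nor is the Quillen--Lichtenbaum conjecture.

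The tools themselves are not new. Lemma \ref{lem:torsion} is classical; see \cite[\S 15]{Co73}. Regarding a characteristic element as a complex together with a trivialization is the idea behind the localized $K_1$-groups of Fukaya and Kato \cite[\S 1.3]{FK06}, and Burns and Venjakob \cite[\S 3]{BV06} compute leading terms of such objects by passing to a discrete valuation ring. Proposition \ref{prop:descent} is an elementary version of the acyclic case of that formalism; our observation is that this case suffices, whatever the $\mu$-invariant. The idea of obtaining rationality by varying an isomorphism $\C\simeq\C_p$ is taken from \cite{JN20} and \cite{Ni22}. The overall strategy, including the use of Besser's comparison of regulators, is Nickel's.

\subsection*{Notation and conventions}
Rings are unital and modules are left modules. The center of a ring $B$ is $\zeta(B)$. Given a ring homomorphism $\Lambda\to B$ and a complex $P$ of projective $\Lambda$-modules, we put $P_B:=B\otimes_\Lambda P$; for perfect complexes the same notation means the derived tensor product. If $R$ is commutative, then $\det\colon K_1(M_n(R))\simeq K_1(R)\to R^\times$ is given by Morita equivalence and the determinant. For a number field $E$ we write $E^+$ for its maximal totally real subfield and $E_\infty$ for its cyclotomic $\Z_p$-extension. The prime $p$ is always odd.

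\section{Algebraic preliminaries}

\subsection{Algebraic $K$-theory}\label{subsec:K}
A ring homomorphism $\Lambda\to B$ gives an exact sequence
\begin{equation}\label{eqn:K-sequence}
K_1(\Lambda)\longrightarrow K_1(B)\stackrel{\partial}{\longrightarrow}K_0(\Lambda,B)\longrightarrow K_0(\Lambda).
\end{equation}
The relative group is generated by symbols $[M,g,N]$, with $M,N$ finitely generated projective $\Lambda$-modules and $g\colon M_B\to N_B$ an isomorphism. The symbol is additive under composition and vanishes if $g$ comes from an isomorphism over $\Lambda$. The map $\partial$ sends an automorphism $g$ of $M_B$ to $[M,g,M]$, and the last map sends $[M,g,N]$ to $[M]-[N]$.

Let $G$ be a finite group, $\fA_p$ a direct factor of the ring $\Z_p[G]$, and $A_p:=\fA_p[1/p]$. Let $\Irr(A_p)$ be the set of irreducible $\C_p$-valued characters of $G$ that belong to $A_p$. We use the same letter for a character and for a matrix representation affording it, which we take over the ring of integers $\cO$ of a sufficiently large finite extension $F$ of $\Q_p$. A central element $x$ of $\C_p\otimes_{\Q_p}A_p$ is determined by the scalars $x_\psi$ through which it acts on the representation spaces $V_\psi$, $\psi\in\Irr(A_p)$. The reduced norm $\Nrd\colon K_1(A_p)\to\zeta(A_p)^\times$ is bijective and satisfies $\Nrd(z)_\psi=\det\psi(z)$. We put
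\[
\partial_p:=\partial\circ\Nrd^{-1}\colon\zeta(A_p)^\times\longrightarrow K_0(\fA_p,A_p).
\]
The following fact is standard.

\begin{lemma}\label{lem:finite-order}
If $x\in\zeta(A_p)^\times$ and all $x_\psi$ are $p$-adic units, then $\partial_p(x)$ has finite order.
\end{lemma}

\begin{proof}
The element $y$ with $y_\psi=x_\psi^{|G|/\psi(1)}$ is a unit of the maximal order $\mathfrak Z$ of $\zeta(A_p)$. The subgroup $\mathfrak Z^\times\cap\fA_p^\times$ of the compact group $\mathfrak Z^\times$ is open, so $y^m\in\fA_p^\times$ for some $m>0$. Thus $\partial_p$ kills $\Nrd(y^m)=x^{m|G|}$.
\end{proof}

\subsection{Whitehead torsion}
Let $(P,d)$ be a bounded complex of finitely generated projective $\Lambda$-modules, and let $P^{\od}$ and $P^{\ev}$ be the sums of its terms of odd and of even degree. Suppose that $P_B$ is acyclic. Then $P_B$ splits, so it has a \emph{contraction}: a map $h$ of degree $-1$ with $dh+hd=1$ and $h^2=0$. Since $(d+h)^2=1$, we may form
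\[
[P]:=[P^{\od},d+h,P^{\ev}]\in K_0(\Lambda,B).
\]
This is the usual class of a perfect complex in relative $K$-theory, and it depends only on the isomorphism class of $P$ in the derived category (see \cite{BB05}). The sign is chosen as in \cite{Ni22}: a complex $a\colon\Lambda^m\to\Lambda^m$ in degrees $-1$ and $0$ has class $\partial(a)$.

If we are also given a $\Lambda$-isomorphism $\beta\colon P^{\ev}\to P^{\od}$, we define
\[
w_B(P,\beta):=[\beta\circ(d+h)\mid P_B^{\od}]\in K_1(B).
\]

\begin{lemma}\label{lem:torsion}
The element $w_B(P,\beta)$ is independent of $h$, and $\partial(w_B(P,\beta))=[P]$. For every ring homomorphism $B\to B'$ the complex $P_{B'}$ is acyclic and $w_B(P,\beta)$ maps to $w_{B'}(P,\beta)$.
\end{lemma}

\begin{proof}
Let $h'$ be another contraction and put $\nu:=1+h'h$. Then
\[
\nu(d+h)=d+h+h'-h'dh=(d+h')\nu.
\]
On each of $P_B^{\od}$ and $P_B^{\ev}$ the map $\nu$ is unitriangular, hence trivial in $K_1(B)$. This proves independence of $h$. The second claim holds because $[P^{\ev},\beta,P^{\od}]=0$, and the third because $1\otimes h$ is a contraction of $P_{B'}$.
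\end{proof}

\subsection{Descent}\label{subsec:descent}
Let $\cG$ be a profinite group with a continuous surjection $g\mapsto\overline g$ onto a group $\Gamma\simeq\Z_p$, whose kernel is finite. Put $\Lambda:=\Z_p[[\cG]]$ and let $\cQ$ be its total ring of fractions. Fix a topological generator $\gamma$ of $\Gamma$, identify $\cO[[\Gamma]]$ with $\cO[[T]]$ by $\gamma=1+T$, and let $\mathcal F$ be the field of fractions of this ring. A continuous representation $\rho\colon\cG\to\GL_n(\cO)$ gives a ring homomorphism
\[
\Phi_\rho\colon\Lambda\longrightarrow M_n(\cO[[T]]),\qquad g\mapsto\rho(g)\overline g,
\]
which extends to $\cQ\to M_n(\mathcal F)$ by \cite[Lemma 3.3]{CFKSV}. For $\xi\in K_1(\cQ)$ we put $\xi(\rho):=\det\Phi_\rho(\xi)\in\mathcal F^\times$.

Let $C$ be a perfect complex of $\Lambda$-modules with $C_{\cQ}$ acyclic. A \emph{characteristic element} of $C$ is a $\xi\in K_1(\cQ)$ such that $\partial(\xi)=[C]$.

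\begin{prop}\label{prop:descent}
Let $\xi$ be a characteristic element of $C$, and let $\theta\colon\Lambda\to\fA_p$ be a ring homomorphism such that $C_{A_p}$ is acyclic. Then there is $z\in\zeta(A_p)^\times$ with the following properties.
\begin{enumerate}
\item We have $\partial_p(z)=[C_{\fA_p}]$ in $K_0(\fA_p,A_p)$.
\item Let $\psi\in\Irr(A_p)$, and suppose that $\psi\circ\theta=\Phi_\rho|_{T=t}$ for some $\rho$ as above and some $t\in p\Z_p$. Then $\xi(\rho)$ has neither a zero nor a pole at $T=t$, and its value there is $z_\psi$.
\end{enumerate}
\end{prop}

\begin{proof}
Represent $C$ by a bounded complex $P$ of finitely generated projective modules. We are free to add to $P$ complexes $\id\colon\Lambda^m\to\Lambda^m$ in degrees $-1$ and $0$. As $[P]$ lies in the image of $\partial$, the modules $P^{\ev}$ and $P^{\od}$ are stably isomorphic by \eqref{eqn:K-sequence}. After one such addition there is thus an isomorphism $\beta\colon P^{\ev}\to P^{\od}$. Now $\xi$ and $w_{\cQ}(P,\beta)$ have the same image under $\partial$, so $\xi=w_{\cQ}(P,\beta)\cdot[a]$ for an automorphism $a$ of some $\Lambda^m$. After a second addition, and on replacing $\beta$ by $\beta\oplus a$, we have $\xi=w_{\cQ}(P,\beta)$. Put
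\[
z:=\Nrd(w_{A_p}(P,\beta)).
\]
Then (i) holds by Lemma \ref{lem:torsion}, applied to $P_{\fA_p}$.

For (ii) let $D$ be the localization of $\cO[[T]]$ at the prime ideal $(T-t)$. It is a discrete valuation ring with residue field $F$. The homomorphisms
\begin{equation}\label{eqn:zigzag}
\cQ\xrightarrow{\ \Phi_\rho\ }M_n(\mathcal F)\longleftarrow M_n(D)\xrightarrow{\ T\mapsto t\ }M_n(F)\xleftarrow{\ \psi\ }A_p
\end{equation}
commute with the maps from $\Lambda$ to these five rings. The complex $N:=P_{M_n(D)}$ consists of finitely generated free $D$-modules, and $N/(T-t)N=P_{M_n(F)}$ is acyclic because $P_{A_p}$ is. Hence $T-t$ acts surjectively on the cohomology of $N$, and $N$ is acyclic by Nakayama's lemma. So $\delta:=\det w_{M_n(D)}(P,\beta)\in D^\times$ is defined. By Lemma \ref{lem:torsion} the first two arrows of \eqref{eqn:zigzag} give $\xi(\rho)=\delta$, and the last two give $\delta(t)=z_\psi$.
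\end{proof}

\section{The $p$-adic Beilinson conjecture}

\subsection{Setup and notation}
From now on $K$ is totally real, $L$ is a CM-field that is Galois over $K$ with group $G$, and $r>1$ is an integer. Let $\tau\in G$ be complex conjugation and put
\[
e_r:=\frac{1-(-1)^r\tau}{2},\qquad\fA:=e_r\Z[\half][G],\qquad A:=e_r\Q[G],\qquad\tilde L:=L(\zeta_p).
\]
We also write $\fA_p:=e_r\Z_p[G]$, and $M_p:=\Q_p\otimes_\Q M$ and $M_\R:=\R\otimes_\Q M$ for a $\Q$-vector space $M$. Let $S$ be a finite set of places of $K$ that contains the set $S_\infty$ of infinite places, the $p$-adic places and the places ramified in $L$. We write the $p$-adic cyclotomic character as $\chi_{\cyc}=\omega\kappa$, where $\omega$ is the Teichm\"uller character and $\kappa$ takes values in $1+p\Z_p$. If $\psi\in\Irr(A_p)$, then $\tau$ acts on $V_\psi$ as $(-1)^{r-1}$. Hence
\[
\rho_\psi:=\psi\otimes\omega^{1-r}
\]
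is an irreducible character of $\Gal(\tilde L^+/K)$.

\subsection{Regulators}
Put
\[
X:=K_{2r-1}(\cO_L)\otimes_\Z\Q,\qquad Y:=e_rL.
\]
Under the embedding of $L_\R$ in $\bigoplus_{L\to\C}\C$, the space $Y_\R$ corresponds to the $\Gal(\C/\R)$-invariants of $\bigoplus_{L\to\C}(2\pi i)^{r-1}\R$. Beilinson's regulator is therefore a $G$-equivariant map $\mu_\infty\colon X_\R\to Y_\R$. We shall also use Soul\'e's \'etale regulator and, for $w\mid p$, Besser's syntomic regulator $K_{2r-1}(\cO_{L_w})\to L_w$, with the target identified as in \cite[Lemma 2.15]{BBJR}. As usual the three regulators are normalized compatibly, all by Chern classes or all by Chern characters.

\begin{theorem}[Borel, Soul\'e, Bloch--Kato, Besser]\label{thm:regulators}
The following hold.
\begin{enumerate}
\item The map $\mu_\infty$ is bijective.
\item The \'etale regulator $X_p\to H^1(\cO_{L,S},\Q_p(r))$ is bijective, and $H^i(\cO_{L,S},\Q_p(r))=0$ for $i\neq1$.
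\item For a finite place $w$ of $L$ we have $H^i(L_w,\Q_p(r))=0$ unless $w\mid p$ and $i=1$. In that case the Bloch--Kato map $\exp\colon L_w\to H^1(L_w,\Q_p(r))$ is bijective.
\item For $w\mid p$ the syntomic regulator followed by $\exp$ is the \'etale regulator on $K_{2r-1}(\cO_{L_w})$.
\end{enumerate}
\end{theorem}

\begin{proof}
See \cite{Bo74} and \cite{BGi02} for (i), \cite{So79,So81} for (ii), \cite[Corollary 3.8.4 and Example 3.9]{BK90} together with local duality for (iii), and \cite[Corollary 9.10 and Proposition 9.11]{Be00} for (iv).
\end{proof}

By (i) and the Noether--Deuring theorem we may fix a $\Q[G]$-isomorphism $\phi\colon X\to Y$. In particular $X=e_rX$, so the syntomic regulators at the places above $p$ combine to an $A_p$-linear map $\mu_p\colon X_p\to Y_p$. We define
\[
R_\infty:=\Nrd(\mu_\infty\circ\phi^{-1})\in\zeta(A_\R)^\times,\qquad R_p:=\Nrd(\mu_p\circ\phi^{-1})\in\zeta(A_p).
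\]

\subsection{Schneider's conjecture}
We state the conjecture for $\tilde L$, in the form used in \cite[Conjecture 3.5]{Ni22}.

\begin{conj}[$\Sch(\tilde L,p,r)$]
The localization map
\[
H^1(\cO_{\tilde L,S},\Z_p(r))\longrightarrow\bigoplus_w H^1(\tilde L_w,\Z_p(r)),
\]
where $w$ runs over the places above $S$, is injective.
\end{conj}

Cohomology with compact support is defined by the exact triangle
\[
R\Gamma_c(\cO_{L,S},-)\longrightarrow R\Gamma(\cO_{L,S},-)\longrightarrow\bigoplus_w R\Gamma(L_w,-),
\]
the sum being over all places above $S$. We put $C_r:=e_rR\Gamma_c(\cO_{L,S},\Z_p(r))$.

\begin{lemma}\label{lem:acyclic}
If $\Sch(\tilde L,p,r)$ holds, then $\mu_p$ is bijective, $R_p$ is invertible and $\Q_p\otimes_{\Z_p}C_r$ is acyclic.
\end{lemma}

\begin{proof}
Take coefficients $\Q_p(r)$ in the above triangle. Then $\tau$ acts as $(-1)^r$ on the archimedean terms, so $e_r$ kills them. By Theorem \ref{thm:regulators} (ii)--(iv) the $e_r$-part of the triangle is
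\begin{equation}\label{eqn:triangle}
\Q_p\otimes_{\Z_p}C_r\longrightarrow X_p[-1]\xrightarrow{\ \mu_p\ }Y_p[-1].
\end{equation}
Restriction from $L$ to $\tilde L$ is injective on cohomology with coefficients $\Q_p(r)$ and commutes with localization. So $\Sch(\tilde L,p,r)$ implies that $\mu_p$ is injective. It is then bijective, as $X\simeq Y$.
\end{proof}

\subsection{The conjecture and rationality}
For a character $\rho$ of $\Gal(\tilde L^+/K)$ let $L_{p,S}(s,\rho)$ be the $S$-truncated $p$-adic Artin $L$-function \cite{Gr83}. Put $\psi:=\rho\otimes\omega^{r-1}$ and let $j\colon\C\simeq\C_p$ be a field isomorphism. The period $\Omega_j(r,\psi)$ is the determinant of $\mu_p\circ(\C_p\otimes_{\R,j}\mu_\infty)^{-1}$ on $\Hom_{\Gal(\tilde L/K)}(V_\psi,\C_p\otimes_\Q e_r\tilde L)$, where the regulators are those of $\tilde L$. The following is the conjecture of \cite{BBJR} as formulated in \cite[Conjecture 3.23]{Ni22}.

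\begin{conj}[$p$-adic Beilinson conjecture for $\tilde L^+/K$]\label{conj:Beilinson}
For all such $\rho$ and $j$,
\[
L_{p,S}(r,\rho)=\Omega_j(r,\psi)\cdot j\bigl(L_S(r,j^{-1}\circ\psi)\bigr).
\]
\end{conj}

Enlarging $S$ multiplies both sides by the same non-zero Euler factors, so the choice of $S$ is immaterial. Let $L_S(r)\in\zeta(A_\R)^\times$ be the element whose component at a complex irreducible character $\chi$ of $A$ is the Artin $L$-value $L_S(r,\chi)$. We put
\[
q:=L_S(r)/R_\infty\in\zeta(A_\R)^\times.
\]

\begin{prop}\label{prop:rational}
Assume $\Sch(\tilde L,p,r)$ and Conjecture \ref{conj:Beilinson}. Then $q\in\zeta(A)^\times$, and $(qR_p)_\psi=L_{p,S}(r,\rho_\psi)$ for all $\psi\in\Irr(A_p)$.
\end{prop}

\begin{proof}
Let $j$ act on $\C[G]$ through the coefficients. The regulators of $\tilde L$ restrict to those of $L$, so $\Omega_j(r,\psi)=(R_p/j(R_\infty))_\psi$ for $\psi\in\Irr(A_p)$. The conjecture therefore gives
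\[
(j(q)R_p)_\psi=L_{p,S}(r,\rho_\psi)
\]
for all $\psi\in\Irr(A_p)$ and all $j$. As $R_p$ is invertible, $j(q)$ is independent of $j$. Replacing $j$ by $j\circ\sigma$, we see that the coefficients of $q$ are fixed by every $\sigma\in\Aut(\C)$. Hence they are rational.
\end{proof}

\section{Equivariant Iwasawa theory}

\subsection{Cohomology with compact support}\label{subsec:compact}
We use the notation of \S\ref{subsec:descent} for $\cG:=\Gal(\tilde L^+_\infty/K)$ and $\Gamma:=\Gal(K_\infty/K)$, and we put
\[
u:=\kappa(\gamma),\qquad t:=u^{1-r}-1.
\]
Since $\tilde L=\tilde L^+(\zeta_p)$, our condition on $S$ says precisely that $S$ contains $S_\infty$ and the places ramified in $\tilde L^+_\infty/K$. Let $\Lambda^\sharp$ be the module $\Lambda$ on which an element $\sigma$ of the absolute Galois group of $K$ acts as right multiplication by $\sigma^{-1}$, and define $\fA_p^\sharp$ and $A_p^\sharp$ likewise. Put
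\[
C:=R\Gamma_c(\cO_{K,S},\Lambda^\sharp(1)).
\]
By \cite[Proposition 1.6.5]{FK06} this complex is perfect, and its formation commutes with derived extension of scalars along continuous homomorphisms $\Lambda\to\fA_p$. Its non-zero cohomology consists of $\Z_p$ in degree $3$ and the $S$-ramified Iwasawa module of $\tilde L^+_\infty$ in degree $2$. The latter is a torsion module \cite{Iw73}, so $C_{\cQ}$ is acyclic.

The homomorphism $\Gal(\tilde L_\infty/K)\to\fA_p^\times$ given by $g\mapsto\chi_{\cyc}(g)^{1-r}e_r\,g|_L$ is trivial on complex conjugation. It thus induces a continuous ring homomorphism
\[
\theta\colon\Lambda\longrightarrow\fA_p.
\]
On $\fA_p\otimes_\Lambda\Lambda^\sharp(1)$ an element $\sigma$ acts as right multiplication by $\chi_{\cyc}(\sigma)\theta(\sigma)^{-1}=\chi_{\cyc}(\sigma)^re_r\sigma^{-1}$, so this module is $\fA_p^\sharp(r)$. Base change and Shapiro's lemma now give
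\begin{equation}\label{eqn:base-change}
C_{\fA_p}\simeq R\Gamma_c(\cO_{K,S},\fA_p^\sharp(r))\simeq C_r.
\end{equation}
Moreover, $\psi(\theta(g))=\rho_\psi(g)\kappa(g)^{1-r}$ for $\psi\in\Irr(A_p)$ and $g\in\cG$. In other words,
\begin{equation}\label{eqn:twist}
\psi\circ\theta=\Phi_{\rho_\psi}|_{T=t}.
\end{equation}

\subsection{The main conjecture}
Let $\rho$ be an irreducible Artin representation of $\cG$. By \cite{Gr83} there is $f_\rho\in\mathcal F^\times$, for $\cO$ large enough, such that $L_{p,S}(1-s,\rho)=f_\rho(u^s-1)$. In particular
\begin{equation}\label{eqn:value}
f_\rho(t)=L_{p,S}(r,\rho).
\end{equation}
We take the EIMC in the form of \cite[Conjecture 4.4]{Ni22}.

\begin{conj}[EIMC for $\tilde L^+_\infty/K$]\label{conj:EIMC}
The complex $C$ has a characteristic element $\xi$ such that, for all irreducible Artin representations $\rho$ of $\cG$ and all positive multiples $m$ of $p-1$, the leading coefficient of $\xi(\rho\kappa^m)$ at $T=0$ is $L_{p,S}(1-m,\rho)$.
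\end{conj}

\begin{lemma}\label{lem:EIMC}
If $\xi$ is as in Conjecture \ref{conj:EIMC}, then $\xi(\rho)=f_\rho$ for all such $\rho$.
\end{lemma}

\begin{proof}
One obtains $\xi(\rho\kappa^m)$ from $\xi(\rho)$ by substituting $u^m(1+T)-1$ for $T$. By Weierstrass preparation a non-zero element of $\mathcal F$ has only finitely many zeros and poles in $p\Z_p$. So $\xi(\rho)$ and $f_\rho$ agree at infinitely many of the points $u^m-1$, and their difference is zero.
\end{proof}

Up to units the same equality is known unconditionally. This is the classical main conjecture, proved by Wiles \cite{Wi90}, in its form for Artin characters.

\begin{theorem}[Wiles, Ritter--Weiss]\label{thm:Wiles}
The complex $C$ has a characteristic element $\xi$. For any such $\xi$ and any irreducible Artin representation $\rho$ of $\cG$ we have $f_\rho/\xi(\rho)\in\cO[[T]]^\times$.
\end{theorem}

\begin{proof}
The map $\partial\colon K_1(\cQ)\to K_0(\Lambda,\cQ)$ is onto by \cite[Corollary 3.8]{Wt13}. The second assertion is \cite[Theorem 16]{RW04}; see also \cite[Theorem 4.9]{JN18}. The complex and the determinants used in \cite{RW04} are identified with ours in \cite[Lemma 2.3 and Theorem 2.4]{Ni13}.
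\end{proof}

\subsection{The equivariant Tamagawa number}
Let $T\Omega=T\Omega(\Q(r)_L,\fA)$ be the image of $T\Omega(\Q(r)_L,\Z[G])$ in $K_0(\fA,A_\R)$. An element $y$ of this group is \emph{rational} if it lies in the subgroup
\[
K_0(\fA,A)\simeq\bigoplus_{\ell\neq2}K_0(\fA_\ell,A_\ell),
\]
and then $y_p$ denotes its component at $p$. Let $\hat\partial\colon\zeta(A_\R)^\times\to K_0(\fA,A_\R)$ be the extended boundary homomorphism of \cite[\S 4.2]{BF01}. It satisfies $\hat\partial\circ\Nrd=\partial$, and for $x\in\zeta(A)^\times$ the element $\hat\partial(x)$ is rational with $p$-component $\partial_p(x)$.

We now write out the definition of $T\Omega$ from \cite[\S\S 3--4]{BF01}. Let $\bd$ be the determinant functor with values in virtual objects. A \emph{trivialization} is an isomorphism to the unit object. Two trivializations differ by an element of $K_1$, which we identify with its reduced norm. An isomorphism $a\colon M\to N$ gives a trivialization $\langle a\rangle$ of $\bd(M)^{-1}\bd(N)$, and for a second isomorphism $b$ we have
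\begin{equation}\label{eqn:change}
\langle b\rangle=\Nrd(ab^{-1})\cdot\langle a\rangle.
\end{equation}

The motivic cohomology of $\Q(r)_L$ is $X$ in degree $1$, and that of its Kummer dual vanishes. Its tangent space is $L$, and $e_r$ kills the $\Gal(\C/\R)$-invariants of its Betti realization. The $e_r$-part of the fundamental line is therefore
\[
\Xi=\bd(X)^{-1}\bd(Y),
\]
and the period-regulator trivialization of $\Xi_\R$ is $\langle\mu_\infty\rangle$.

Put $V:=A_p^\sharp(r)$. For a finite place $v\in S$ let $D_v$ be the inertia invariants of $V$ if $v\nmid p$, and $D_{\mathrm{cris}}(K_v,V)$ if $v\mid p$. Let $\varphi_v$ be the geometric, respectively crystalline, Frobenius, and let $E_v$ be the complex $1-\varphi_v\colon D_v\to D_v$ in degrees $0$ and $1$. The reduced norm of $1-\varphi_v$ is the usual Euler factor: its $\psi$-component is $\det(1-N(v)^{-r}\Frob_w\mid V_\psi^{I_w})$, where $I_w\subseteq G$ is the inertia group of a place $w\mid v$. Hence $E_v$ is acyclic, and
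\begin{equation}\label{eqn:Euler}
\varepsilon:=\prod_{v\in S\setminus S_\infty}\Nrd(1-\varphi_v)=L_S(r)/L_{S_\infty}(r)\in\zeta(A)^\times.
\end{equation}
The local complex $R\Gamma_f(K_v,V)$ is $E_v$ if $v\nmid p$. If $v\mid p$, it is an extension of $E_v$ by the subcomplex $(K_v\otimes_KY)[-1]$, whose inclusion induces $\exp$ on $H^1$. By Theorem \ref{thm:regulators} (iii) we thus have $R\Gamma_f(K_v,V)\simeq R\Gamma(K_v,V)$ for all $v\in S$. So the triangle
\[
R\Gamma_c(\cO_{K,S},V)\longrightarrow R\Gamma_f(K,V)\longrightarrow\bigoplus_{v\in S}R\Gamma_f(K_v,V)
\]
of \cite[\S 3.2]{BF01} is \eqref{eqn:triangle}, and it gives
\begin{equation}\label{eqn:det}
\bd(\Q_p\otimes_{\Z_p}C_r)\simeq\Xi_p\cdot\prod_{v\in S\setminus S_\infty}\bd(E_v)^{-1}.
\end{equation}
Trivializing each $\bd(E_v)^{-1}$ by $\langle\id_{D_v}\rangle$ defines an isomorphism $\vartheta_p\colon\bd(\Q_p\otimes_{\Z_p}C_r)\to\Xi_p$.

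The isomorphisms $\vartheta_\ell$ for all odd primes $\ell$ endow $\Xi$ with an integral structure, which does not depend on $S$. Every trivialization $\lambda$ of $\Xi_\R$ then defines a class $R\Omega(\lambda)\in K_0(\fA,A_\R)$, and $R\Omega(x\cdot\lambda)=\hat\partial(x)+R\Omega(\lambda)$. If $\lambda$ is defined over $A$, then $R\Omega(\lambda)$ is rational and its $p$-component is the class of the pair $(\bd(C_r),\lambda\circ\vartheta_p)$. By definition
\begin{equation}\label{eqn:definition}
T\Omega=\hat\partial(L_{S_\infty}(r))+R\Omega(\langle\mu_\infty\rangle).
\end{equation}
Sign conventions for the regulators and for $\exp$ have no effect on this class, because $Y$ is a free $A$-module and $-1\in\fA^\times$.

\begin{prop}\label{prop:TOmega}
Suppose that $\mu_p$ is bijective and that $q\in\zeta(A)^\times$. Then $T\Omega$ is rational and
\[
T\Omega_p=\partial_p(qR_p)-[C_r].
\]
\end{prop}

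\begin{proof}
By \eqref{eqn:change} we have $\langle\mu_\infty\rangle=R_\infty^{-1}\cdot\langle\phi\rangle$. So \eqref{eqn:Euler} and \eqref{eqn:definition} give
\[
T\Omega=\hat\partial(q/\varepsilon)+R\Omega(\langle\phi\rangle),
\]
and both summands are rational.

Let $\can$ be the trivialization of $\bd(\Q_p\otimes_{\Z_p}C_r)$ given by acyclicity. In \cite{BF01} the symbol $[M,g,N]$ corresponds to $\bd(M)\bd(N)^{-1}$ trivialized by $g$. If $P$ represents $C_r$, the class of $(\bd(C_r),\can)$ is therefore $[P^{\ev},d+h,P^{\od}]=-[C_r]$. Under \eqref{eqn:det} we have
\[
\can=\langle\mu_p\rangle\cdot\prod_v\langle1-\varphi_v\rangle,\qquad
\langle\phi\rangle\circ\vartheta_p=\langle\phi\rangle\cdot\prod_v\langle\id_{D_v}\rangle.
\]
Hence $\langle\phi\rangle\circ\vartheta_p=R_p\varepsilon\cdot\can$ by \eqref{eqn:change}, and $R\Omega(\langle\phi\rangle)_p=\partial_p(R_p\varepsilon)-[C_r]$. Adding $\partial_p(q/\varepsilon)$ gives the result.
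\end{proof}

\subsection{The application to the ETNC}
We can now prove \cite[Theorem 4.19]{Ni22}.

\begin{theorem}[Nickel]\label{thm:main}
Let $L/K$ be a Galois CM-extension with group $G$, let $p$ be an odd prime, let $r>1$ be an integer and put $\tilde L=L(\zeta_p)$. Suppose that $\Sch(\tilde L,p,r)$ and the $p$-adic Beilinson conjecture for $\tilde L^+/K$ at $s=r$ are true.
\begin{enumerate}
\item The element $T\Omega(\Q(r)_L,e_r\Z[\half][G])$ is rational.
\item Its $p$-component has finite order.
\item If the EIMC for $\tilde L^+_\infty/K$ is also true, then its $p$-component is zero. That is, the $p$-part of the ETNC holds for $(\Q(r)_L,e_r\Z[\half][G])$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:acyclic} and Proposition \ref{prop:rational} verify the hypotheses of Proposition \ref{prop:TOmega}. This proves (i) and shows that $T\Omega_p=\partial_p(qR_p)-[C_r]$. Here $(qR_p)_\psi=f_{\rho_\psi}(t)$ by Proposition \ref{prop:rational} and \eqref{eqn:value}.

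Let $\xi$ be any characteristic element of $C$. By \eqref{eqn:base-change} and Lemma \ref{lem:acyclic} we may apply Proposition \ref{prop:descent} to $\theta$. In view of \eqref{eqn:twist} it gives $z\in\zeta(A_p)^\times$ with $\partial_p(z)=[C_r]$ and $z_\psi=\xi(\rho_\psi)|_{T=t}$ for all $\psi\in\Irr(A_p)$. With $x:=qR_p/z$ we obtain
\begin{equation}\label{eqn:final}
T\Omega_p=\partial_p(x),\qquad x_\psi=\frac{f_{\rho_\psi}}{\xi(\rho_\psi)}\bigg|_{T=t}.
\end{equation}
By Theorem \ref{thm:Wiles} some $\xi$ exists and every $x_\psi$ is a unit, so Lemma \ref{lem:finite-order} gives (ii). If $\xi$ is the element provided by the EIMC, then $x=1$ by Lemma \ref{lem:EIMC}, which gives (iii).
\end{proof}

\begin{remark}
Schneider's conjecture entered only through the injectivity of $\mu_p$ for $L$, so it is enough to assume it for $L$ in place of $\tilde L$. Likewise, Conjecture \ref{conj:Beilinson} is needed only for the characters $\rho_\psi$ with $\psi\in\Irr(A_p)$.
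\end{remark}

\begin{remark}
The construction of $z$ does not use Conjecture \ref{conj:Beilinson}. Under Schneider's conjecture and the EIMC it shows that the values $L_{p,S}(r,\rho_\psi)$ are non-zero and are the components of an element $z$ with $\partial_p(z)=[C_r]$. This is the higher refined $p$-adic class number formula of \cite[Theorem 4.17]{Ni22}.
\end{remark}

\begin{thebibliography}{CFKSV05}

\bibitem[At26]{At26} M.~Atsuta, \emph{On zeta elements and functional equations for Tate motives over totally real fields}, arXiv:2601.14668.

\bibitem[Be00]{Be00} A.~Besser, \emph{Syntomic regulators and $p$-adic integration I: rigid syntomic regulators}, Israel J. Math. \textbf{120} (2000), 291--334.

\bibitem[BBJR09]{BBJR} A.~Besser, P.~Buckingham, R.~de Jeu and X.-F.~Roblot, \emph{On the $p$-adic Beilinson conjecture for number fields}, Pure Appl. Math. Q. \textbf{5} (2009), 375--434.

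\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990, 333--400.

\bibitem[Bo74]{Bo74} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

\bibitem[BB05]{BB05} M.~Breuning and D.~Burns, \emph{Additivity of Euler characteristics in relative algebraic $K$-groups}, Homology Homotopy Appl. \textbf{7} (2005), no.~3, 11--36.

\bibitem[BGi02]{BGi02} J.~I.~Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series 15, Amer. Math. Soc., 2002.

\bibitem[Bu15]{Bu15} D.~Burns, \emph{On main conjectures in non-commutative Iwasawa theory and related conjectures}, J. Reine Angew. Math. \textbf{698} (2015), 105--159.

\bibitem[BF01]{BF01} D.~Burns and M.~Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. \textbf{6} (2001), 501--570.

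\bibitem[BF06]{BF06} D.~Burns and M.~Flach, \emph{On the equivariant Tamagawa number conjecture for Tate motives II}, Doc. Math., Extra Vol. (2006), 133--163.

\bibitem[BG03]{BG03} D.~Burns and C.~Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent. Math. \textbf{153} (2003), 303--359.

\bibitem[BV06]{BV06} D.~Burns and O.~Venjakob, \emph{On the leading terms of zeta isomorphisms and $p$-adic $L$-functions in non-commutative Iwasawa theory}, Doc. Math., Extra Vol. (2006), 165--209.

\bibitem[BV11]{BV11} D.~Burns and O.~Venjakob, \emph{On descent theory and main conjectures in non-commutative Iwasawa theory}, J. Inst. Math. Jussieu \textbf{10} (2011), 59--118.

\bibitem[CFKSV05]{CFKSV} J.~Coates, T.~Fukaya, K.~Kato, R.~Sujatha and O.~Venjakob, \emph{The $\GL_2$ main conjecture for elliptic curves without complex multiplication}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{101} (2005), 163--208.

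\bibitem[Co73]{Co73} M.~M.~Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in Mathematics 10, Springer, 1973.

\bibitem[Fl11]{Fl11} M.~Flach, \emph{On the cyclotomic main conjecture for the prime $2$}, J. Reine Angew. Math. \textbf{661} (2011), 1--36.

\bibitem[FK06]{FK06} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, vol.~219, 2006, 1--85.

\bibitem[Gr83]{Gr83} R.~Greenberg, \emph{On $p$-adic Artin $L$-functions}, Nagoya Math. J. \textbf{89} (1983), 77--87.

\bibitem[Iw73]{Iw73} K.~Iwasawa, \emph{On $\Z_l$-extensions of algebraic number fields}, Ann. of Math. (2) \textbf{98} (1973), 246--326.

\bibitem[JN18]{JN18} H.~Johnston and A.~Nickel, \emph{Hybrid Iwasawa algebras and the equivariant Iwasawa main conjecture}, Amer. J. Math. \textbf{140} (2018), 245--276.

\bibitem[JN20]{JN20} H.~Johnston and A.~Nickel, \emph{On the $p$-adic Stark conjecture at $s=1$ and applications}, J. Lond. Math. Soc. (2) \textbf{101} (2020), 1320--1354.

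\bibitem[JN]{JN} H.~Johnston and A.~Nickel, \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[Ka13]{Ka13} M.~Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. \textbf{193} (2013), 539--626.

\bibitem[Ni13]{Ni13} A.~Nickel, \emph{Equivariant Iwasawa theory and non-abelian Stark-type conjectures}, Proc. Lond. Math. Soc. (3) \textbf{106} (2013), 1223--1247.

\bibitem[Ni19]{Ni19} A.~Nickel, \emph{Annihilating wild kernels}, Doc. Math. \textbf{24} (2019), 2381--2422.

\bibitem[Ni22]{Ni22} A.~Nickel, \emph{On the $p$-adic Beilinson conjecture and the equivariant Tamagawa number conjecture}, Selecta Math. (N.S.) \textbf{28} (2022); arXiv:1904.03010, version of 2 October 2021.

\bibitem[RW04]{RW04} J.~Ritter and A.~Weiss, \emph{Toward equivariant Iwasawa theory II}, Indag. Math. (N.S.) \textbf{15} (2004), 549--572.

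\bibitem[RW11]{RW11} J.~Ritter and A.~Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. \textbf{24} (2011), 1015--1050.

\bibitem[So79]{So79} C.~Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps de nombres et cohomologie \'etale}, Invent. Math. \textbf{55} (1979), 251--295.

\bibitem[So81]{So81} C.~Soul\'e, \emph{On higher $p$-adic regulators}, Algebraic $K$-theory (Evanston, 1980), Lecture Notes in Math. 854, Springer, 1981, 372--401.

\bibitem[Wi90]{Wi90} A.~Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. (2) \textbf{131} (1990), 493--540.

\bibitem[Wt13]{Wt13} M.~Witte, \emph{On a localisation sequence for the $K$-theory of skew power series rings}, J. K-Theory \textbf{11} (2013), 125--154.

\end{thebibliography}

\end{document}
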